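\documentclass[a4paper,12pt]{amsart}
\usepackage{times,a4wide,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GG}{\mathbb{G}_m}
\newcommand{\LLL}{\mathbb{L}}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\TT}{\mathcal T}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\DM}{DM}
\DeclareMathOperator{\ide}{id}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{convention}{Conventions}

\begin{document}

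\title{On the small Chow groups of intersections of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Hartshorne, Nori and Paranjape predicts which Chow groups of a projective variety defined by equations of low degree are trivial. We show that this conjecture, for all multidegrees and with arbitrary singularities, is equivalent to its special case for very general hypersurfaces. Unconditionally, we prove it for all intersections of cubics in $\PP^N$ with $N\le 17$, and we improve the known bounds for intersections of $r$ hypersurfaces of the same degree by an asymptotic factor $r$. This gives new cases of the generalized Hodge conjecture in coniveau $2$, $3$ and $4$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For a complex variety $X$, write $A_i(X)$ for the group of $i$-dimensional cycles with rational coefficients modulo rational equivalence. A closed subset $X\subset\PP^N$ is \emph{of type} $(d_1,\ldots,d_r)$ if it is the common zero locus of $r$ forms of degrees $1\le d_1\le\cdots\le d_r$. It need not be smooth, irreducible or of codimension $r$. We say that $X$ \emph{has trivial Chow groups in dimension $<c$} if the push-forward $A_i(X)\to A_i(\PP^N)=\QQ$ is bijective for all $i<c$. Set
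\[ \kappa:=\left\lfloor \frac{N-d_1-\cdots-d_{r-1}}{d_r}\right\rfloor\ .\]
The compactly supported cohomology of $\PP^N\setminus X$ has Hodge type at least $\kappa$ \cite{ENS}, in analogy with the theorems of Ax and Katz over finite fields \cite{Ax}, \cite{Ka}. The Bloch--Beilinson philosophy then suggests the following statement, usually attributed to Hartshorne, Nori and Paranjape (see \cite{Pa}, \cite{ELV}).

\begin{conjecture}\label{conj}
Every $X\subset\PP^N$ of type $(d_1,\ldots,d_r)$ has trivial Chow groups in dimension $<\kappa$.
\end{conjecture}

The case $\kappa=1$ is due to Roitman \cite{Ro} (see also \cite{ELV}), and smooth complete intersections of quadrics were treated by Otwinowska \cite{Ot2}. The conjecture is already open for $\kappa=2$, and so is its cohomological consequence, the generalized Hodge conjecture in coniveau $2$ (cf.\ \cite{V10}).

For $d_r\ge3$, Esnault, Levine and Viehweg \cite{ELV}, improving on \cite{Pa}, showed that the Chow groups are trivial in dimension $<c$ if
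\begin{equation}\label{elv} N\ \ge\ \sum_{i=1}^r\binom{c-1+d_i}{c}\ .\end{equation}
Otwinowska \cite{Ot1} for hypersurfaces, and Hirschowitz and Iyer \cite{HI} for complete intersections subject to a condition on the degrees, replaced this by
\begin{equation}\label{planes} (c+1)(N-c)-\sum_{i=1}^r\binom{c+d_i}{c}\ \ge\ N-r-2c\ .\end{equation}
All three arguments rely on linear subspaces of $X$. The left-hand side of \eqref{planes} is the expected dimension of the variety of $c$-planes in $X$.

The purpose of this paper is to go beyond the range where such subspaces exist. We do so by trading the $r$ equations for a family of single equations in more variables. Our first result says that nothing is lost in this trade.

\begin{theorem}\label{main}
Let $d\ge3$. Assume that for every $M$, a very general hypersurface of degree $d$ in $\PP^M$ has trivial Chow groups in dimension $<\lfloor M/d\rfloor$. Then Conjecture \ref{conj} holds for every $X$ of type $(d_1,\ldots,d_r)$ with $d_r=d$.
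\end{theorem}

The same reduction gives an unconditional bound. For $l\ge1$, put
\[ \nu_d(l):=l+\frac{1}{l}\left(\binom{l+d}{d}-1\right)\ .\]

\begin{theorem}\label{main2}
Let $X\subset\PP^N$ be of type $(d_1,\ldots,d_r)$ with $d:=d_r\ge3$, and let $c\ge1$. If
\[ N+1+\sum_{i=1}^r(d-d_i)\ \ge\ \nu_d(c+r-1)\ ,\]
then $X$ has trivial Chow groups in dimension $<c$.
\end{theorem}

Take $r$ equations of degree $d$ and let $c$ tend to infinity. Then \eqref{planes} requires $N$ to be at least of size $r\,c^{d-1}/d!$, whereas $c^{d-1}/d!$ is enough in Theorem \ref{main2}. In degree $3$ the bound is optimal in a certain range:

\begin{theorem}\label{main3}
Conjecture \ref{conj} holds if $d_r=3$ and $\kappa+r\le6$. In particular, it holds for every intersection of cubics in $\PP^N$ with $N\le17$, and for every intersection of quadrics and cubics in $\PP^N$ with $N\le13$.
\end{theorem}

For $r$ cubics, the smallest value of $N$ allowed by each of these statements is as follows.
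\[
\begin{array}{l|cccccc}
(r,c) & (2,2)&(2,3)&(2,4)&(3,2)&(3,3)&(4,2)\\ \hline
\text{inequality \eqref{elv}} & 12&20&30&18&30&24\\
\text{inequality \eqref{planes}} & 10&15&20&15&21&19\\
\text{Theorem \ref{main3} and Conjecture \ref{conj}} & 9&12&15&12&15&15
\end{array}
\]
For instance, an intersection $X$ of four cubics in $\PP^{15}$ always has $A_1(X)\cong\QQ$, although the general one contains no plane.

In Section \ref{sec:cons} we deduce two consequences.

\begin{corollary}\label{cor1}
Let $X\subset\PP^N$ be a smooth complete intersection with $d_r=3$ and $\kappa+r\le6$. Then the primitive cohomology of $X$ is supported on a closed subset of codimension $\kappa$, as predicted by the generalized Hodge conjecture. Moreover, homological and algebraic equivalence agree on $A_\kappa(X)$.
\end{corollary}

\begin{corollary}\label{cor2}
The Lefschetz standard conjecture, together with the generalized Hodge conjecture for very general hypersurfaces, implies Conjecture \ref{conj} for all $X$, including the singular ones.
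\end{corollary}

We do not prove Conjecture \ref{conj} in general. For $r=1$, Theorem \ref{main2} is Otwinowska's bound, and for $r$ large compared with $c$ it is weaker than \eqref{elv}.

The proofs build on several earlier ideas. Equalizing the degrees by means of new variables is modelled on Hou's deduction of Katz's theorem from that of Ax \cite{Hou}. Passing to linear combinations of the equations is the Cayley trick, which was used for quadrics in \cite{Ot2}. The auxiliary hypersurfaces obtained in this way are singular even when $X$ is smooth, and Chow groups alone are not suited to removing the new variables. We therefore work with the divisibility of motives with compact support by powers of the Lefschetz motive (Section \ref{sec:prelim}). In Section \ref{sec:fam} we establish this divisibility for arbitrary families of hypersurfaces, by adapting the argument of \cite{Ot1} and Voisin's spreading method \cite{V13}. The theorems are proven in Section \ref{sec:proofs}.

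\begin{convention}
A \emph{variety} is a reduced quasi-projective scheme over $\C$, possibly reducible or empty. Chow groups, cohomology groups and motives have rational coefficients. Motives are contravariant.
\end{convention}

\section{Preliminaries}\label{sec:prelim}

\subsection{Motives with compact support}

Let $\DM(S)$ be the category of constructible Beilinson motives over a variety $S$, with its six operations \cite{CD}. Put $\LLL:=\QQ(-1)[-2]$. For a variety $Y$ with structure morphism $a$, set $h_c(Y):=a_!\QQ_Y\in\DM(\C)$. We write $h(Y)$ if $Y$ is projective. We use the following standard facts \cite{CD}, \cite{Jin}.
\begin{enumerate}
\item[(M1)] For $Z\subset Y$ closed, there is an exact triangle $h_c(Y\setminus Z)\to h_c(Y)\to h_c(Z)$.
\item[(M2)] If $Y\to Z$ is a torsor under a vector bundle of rank $k$, then $h_c(Y)\cong h_c(Z)\otimes\LLL^k$.
\item[(M3)] One has $A_i(Y)=\Hom(h_c(Y),\LLL^i)$, compatibly with proper push-forward.
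\item[(M4)] Let $p_1\colon Y_1\to S$ and $p_2\colon Y_2\to S$ be projective morphisms of smooth equidimensional varieties. Then
\[ \Hom\bigl(p_{1*}\QQ,\ p_{2*}\QQ\otimes\LLL^{j}\bigr)=A_{\dim Y_2+j}(Y_1\times_SY_2)\ ,\]
and composition is the composition of relative correspondences.
\end{enumerate}

\subsection{Divisibility}

For $l\ge0$, let $\DD_l\subset\DM(\C)$ be the thick subcategory generated by the objects $h(Z)\otimes\LLL^l$ with $Z$ smooth and projective. Then $\DD_{l+1}\subset\DD_l$. As $\LLL$ is invertible, $M\in\DD_l$ if and only if $M\otimes\LLL\in\DD_{l+1}$. By (M1) and resolution of singularities, $h_c(Y)\in\DD_0$ for every $Y$.

\begin{definition}
A variety $Y$ is \emph{$l$-divisible} if $h_c(Y)\in\DD_l$.
\end{definition}

\begin{lemma}\label{formal}\leavevmode
\begin{enumerate}
\item[(i)] Let $Z\subset Y$ be closed. If two of the varieties $Y$, $Z$, $Y\setminus Z$ are $l$-divisible, so is the third.
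\item[(ii)] Let $Y\to Z$ be a torsor under a vector bundle of rank $k$. Then $Y$ is $(l+k)$-divisible if and only if $Z$ is $l$-divisible.
\item[(iii)] Let $Y\to Z$ be a $\GG$-torsor. Then $Y$ is $l$-divisible if and only if $Z$ is.
\item[(iv)] Let $p\colon P\to Y$ be projective and surjective, with $Y$ smooth. If $P$ is $l$-divisible, so is $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from (M1) and (M2).

For (iii), the zero section of the associated line bundle gives a triangle
\[ h_c(Y)\to h_c(Z)\otimes\LLL\to h_c(Z)\ .\]
So $Y$ is $l$-divisible if $Z$ is. Conversely, assume $Y$ is $l$-divisible. If $Z$ is $j$-divisible for some $j<l$, the first two terms lie in $\DD_{j+1}$, and hence so does the third. We conclude by induction, starting from $j=0$.

For (iv), we may assume $Y$ irreducible. Take the closure in $P$ of a closed point of the generic fibre, and resolve its singularities. This gives a projective morphism $q\colon P'\to Y$ that is generically finite of degree $e>0$ and factors through $P$. The composition of pull-back and push-forward
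\[ \QQ_Y\to p_*\QQ_P\to q_*\QQ_{P'}\to\QQ_Y\]
is multiplication by $e$, by (M4). Hence $h_c(Y)$ is a direct summand of $h_c(P)$.
\end{proof}

\subsection{From divisibility to Chow groups}

The category $\DD_c$ carries Bondarko's bounded Chow weight structure \cite{Bo}. Its heart consists of the direct summands of the objects $h(Z)\otimes\LLL^c$ with $Z$ smooth and projective. We normalize it so that $h(Z)\otimes\LLL^c[k]$ has weight $k$. There are then no non-zero morphisms from objects of weights $\le k$ to objects of weights $\ge k+1$, and each of these two classes is the orthogonal of the other. The inclusion $\DD_c\subset\DD_0$ preserves both classes. By orthogonality, it also reflects them. Finally, $h_c(Y)$ has weights $\le0$ for every variety $Y$, by (M1), resolution of singularities and induction on the dimension.

The next lemma is a simple instance of the results of Bondarko and Sosnilo \cite{BS}.

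\begin{lemma}\label{weights}
Let $M\in\DD_c$ be a direct summand of $h_c(Y)$ for some variety $Y$. Then $\Hom(M,\LLL^i)=0$ for $0\le i<c$.
\end{lemma}

\begin{proof}
The object $M$ has weights $\le0$ in $\DD_0$, and hence in $\DD_c$. So there is a triangle $M'\to M\to M_0$ in $\DD_c$, with $M'$ of weights $\le-1$ and $M_0$ a direct summand of some $h(Z)\otimes\LLL^c$. Since $\LLL^i$ has weight $0$, we have $\Hom(M',\LLL^i)=0$. On the other hand, $\Hom(M_0,\LLL^i)$ is a direct summand of $A_{i-c}(Z)=0$.
\end{proof}

\begin{proposition}\label{chow}
Let $X\subset\PP^N$ be closed and $c\le N$. Assume that $U:=\PP^N\setminus X$ is $c$-divisible. Then
\[ h(X)\cong\bigoplus_{i=0}^{c-1}\LLL^i\ \oplus\ M\qquad\text{with } M\in\DD_c\ ,\]
where the summands $\LLL^i$ are restricted from $\PP^N$, and $X$ has trivial Chow groups in dimension $<c$. If $X$ is smooth, then $M$ is a direct summand of $h(Z)\otimes\LLL^c$ for some smooth projective $Z$.
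\end{proposition}

\begin{proof}
Write $h(\PP^N)=T\oplus T'$, with $T=\bigoplus_{i<c}\LLL^i$ and $T'\in\DD_c$. By Lemma \ref{weights}, the composition $h_c(U)\to h(\PP^N)\to T$ vanishes. So the projection onto $T$ factors through $h(X)$, and the map $T\to h(\PP^N)\to h(X)$ is split injective. Let $M$ be its cone. The octahedral axiom gives a triangle $T'\to M\to h_c(U)[1]$, and so $M\in\DD_c$.

Now let $i<c$. Lemma \ref{weights} gives $\Hom(M,\LLL^i)=0$. Therefore the composition
\[ A_i(X)\to A_i(\PP^N)\xrightarrow{\ \cong\ }\Hom(T,\LLL^i)\]
is bijective. If $X$ is smooth, then $M$ has weight $0$, and so it lies in the heart of $\DD_c$.
\end{proof}

\section{Families of hypersurfaces}\label{sec:fam}

\begin{definition}
We say that $\HH_d(n,l)$ holds if, for every smooth variety $S$ and every form $F\in\mathcal O(S)[x_1,\ldots,x_n]$ of degree $d$, the open set
\[ \{F\ne0\}\ \subset\ S\times\AF^n\]
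is $l$-divisible. The forms $F_s$, for $s\in S$, are allowed to be singular or zero.
\end{definition}

Clearly $\HH_d(n,l)$ implies $\HH_d(n,l')$ for $l'\le l$. We give two criteria for this property.

\subsection{Affine subspaces}

\begin{lemma}\label{numerics}
For $d\ge3$ and $l\ge1$, one has $\nu_d(l+1)-\nu_d(l)\ge d-1$ and $\nu_d(l)\ge 2l+d-1$.
\end{lemma}

\begin{proof}
From $\binom{l+d}{d}-1=\sum_{j=1}^d\binom{l-1+j}{j}$ we get
\[ \nu_d(l)=l+\sum_{j=1}^d\frac{(l+1)\cdots(l+j-1)}{j!}\ .\]
When $l$ increases by $1$, no term decreases. For $j\ge3$, the $j$-th term of the sum increases by
\[ \frac{(j-1)(l+2)\cdots(l+j-1)}{j!}\ \ge\ \frac{j-1}{2}\ \ge\ 1\ .\]
This gives the first inequality. The second follows, since $\nu_d(1)=d+1$ and $d-1\ge2$.
\end{proof}

We need the following existence result for linear subspaces.

\begin{theorem}[Debarre--Manivel {\cite[Th\'eor\`eme 2.1]{DM}}]\label{dm}
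The common zero locus in $\PP^m$ of $s$ forms of degrees $e_1,\ldots,e_s\ge2$ contains a $k$-plane if
\[ (k+1)(m-k)\ge\sum_{j=1}^s\binom{k+e_j}{k}\qquad\text{and}\qquad m\ge 2k+s\ .\]
\end{theorem}

The next proposition is a version of Otwinowska's theorem \cite{Ot1} for families with arbitrary singularities.

\begin{proposition}\label{affine}
Let $d\ge3$ and $l\ge1$. If $n\ge\nu_d(l)$, then $\HH_d(n,l)$ holds.
\end{proposition}

\begin{proof}
Let $Y=\{F\ne0\}\subset S\times\AF^n$. This is a smooth variety. Let $G$ be the Grassmannian of $l$-dimensional linear subspaces of $\C^n$, and consider the closed subset
\[ P:=\bigl\{(s,x,W)\in Y\times G\ \big\vert\ F_s(x+w)=F_s(x)\ \text{ for all } w\in W\bigr\}\ .\]

We first check that $P\to Y$ is surjective. Given $(s,x)\in Y$, write
\[ F_s(x+w)-F_s(x)=\phi_1(w)+\cdots+\phi_d(w)\ ,\]
with $\phi_j$ homogeneous of degree $j$. Choose a hyperplane $H\subset\C^n$ on which $\phi_1$ vanishes. We need an $(l-1)$-plane in $\PP(H)=\PP^{n-2}$ on which $\phi_2,\ldots,\phi_d$ vanish. The two conditions of Theorem \ref{dm} read
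\[ l(n-1-l)\ge\binom{l+d}{d}-1-l\qquad\text{and}\qquad n\ge 2l+d-1\ .\]
The first is the hypothesis $n\ge\nu_d(l)$, and the second follows from it by Lemma \ref{numerics}.

Next, let $\mathcal W$ be the tautological subbundle on $G$, and let $Q$ be the total space of the quotient bundle. The map $S\times\AF^n\times G\to S\times Q$ is a $\mathcal W$-torsor. The locally closed subset $P$ is stable under the translations $x\mapsto x+w$ with $w\in W$. So it is a $\mathcal W$-torsor over a locally closed subset of $S\times Q$. Thus $P$ is $l$-divisible by Lemma \ref{formal}(ii), and $Y$ is $l$-divisible by Lemma \ref{formal}(iv).
\end{proof}

\begin{remark}\label{quadrics}
The same proof gives $\HH_2(n,\lfloor (n-1)/2\rfloor)$. Indeed, a quadratic form on the $(n-1)$-dimensional space $H$ always vanishes on a subspace of dimension $\lfloor (n-1)/2\rfloor$.
\end{remark}

\subsection{From the very general hypersurface to all of them}

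Specialization carries information from the very general hypersurface to the smooth ones, but it does not control the Chow groups of singular hypersurfaces. To reach these, we prove that the decomposition of the diagonal holds over the whole space of forms, with no error term over the discriminant.

\begin{proposition}\label{spread}
Let $d\ge3$ and $1\le l<M$. Assume that a very general hypersurface of degree $d$ in $\PP^M$ has trivial Chow groups in dimension $<l$. Then $\HH_d(M+1,l)$ holds.
\end{proposition}

\begin{proof}
Put $m=M-1$. Let $B$ be the affine space of all forms of degree $d$ in $M+1$ variables, and let $\pi\colon\XX\to B$ be the universal zero locus in $B\times\PP^M$. It is a vector bundle over $\PP^M$, and so it is smooth of dimension $\dim B+m$. Let $h$ be the hyperplane class.

The fibre product $\YY:=\XX\times_B\XX$ is an integral complete intersection in $B\times\PP^M\times\PP^M$. Over the diagonal of $\PP^M\times\PP^M$ it is the relative diagonal $\Delta\cong\XX$. Over the complement of the diagonal it is a vector bundle. By the localization sequence,
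\begin{equation}\label{span}
A_{\dim\XX}(\YY)\ \text{ is spanned by }\ \Delta\ \text{ and the classes }\ h_1^ah_2^{m-a}\quad(0\le a\le m)\ ,
\end{equation}
where $h_1,h_2$ are pulled back from the two factors. Define
\[ \delta:=\Delta-\frac1d\sum_{a=0}^m h_1^ah_2^{m-a}\ \ \in A_{\dim\XX}(\YY)\ .\]

\smallskip
\noindent\emph{Step 1: the generic fibre.}
Let $X$ be a very general fibre of $\pi$. The generalized decomposition of the diagonal (\cite{Pa}, \cite[Theorem 10.29]{V03}) gives $\Delta_X=\Gamma+\Gamma'$. Here $\Gamma$ is a combination of products $V'\times V$ with $\dim V<l$, and $\Gamma'$ is supported on $T\times X$ with $T\subset X$ closed of codimension $l$.

By hypothesis, the class of each $V$ is a multiple of a power of $h$. The restriction $\delta_X$ of $\delta$ kills all powers of $h$, so $\delta_X\circ\Gamma=0$. Hence $\delta_X=\delta_X\circ\Gamma'$ is supported on $T\times X$.

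The embedded variety $X$ is identified with the geometric generic fibre of $\pi$ by an isomorphism of fields $\C\cong\overline{\C(B)}$ (cf.\ \cite[Lemma 2.1]{Vi}). We replace $T$ by the union of its Galois conjugates. Since rational Chow groups inject under algebraic field extensions, the same support condition then holds on the generic fibre. Taking closures, we find a closed subset $\TT\subset\XX$ of pure codimension $l$, and a cycle $Z\in A_{\dim\XX}(\YY)$ supported on $\TT\times_B\XX$, such that $Z$ and $\delta$ agree on the generic fibre.

\smallskip
\noindent\emph{Step 2: one has $Z=\delta$ on all of $\YY$.}
By \eqref{span} we can write
\[ Z-\delta=\alpha\,\Delta+\sum_{a=0}^m\beta_a\,h_1^ah_2^{m-a}\ ,\qquad \alpha,\beta_a\in\QQ\ .\]
This class vanishes on a general fibre, and so it acts as zero on the cohomology of that fibre. As $d\ge3$, the primitive cohomology is non-zero, and this forces $\alpha=0$. The action on the powers of $h$ then gives $\beta_a=0$ for all $a$.

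\smallskip
\noindent\emph{Step 3: the relative motive.}
Put $R:=\pi_*\QQ_\XX\in\DM(B)$. By (M4), for $0\le j\le m$ the classes $h^j$ and $\frac1d h^{m-j}$ define morphisms
\[ u_j\colon\LLL^j\to R\ ,\qquad v_j\colon R\to\LLL^j\ .\]
The composition $v_i\circ u_j$ is a class of codimension $j-i$ on the affine space $B$. It is therefore $0$ for $i\ne j$, and it is $1$ for $i=j$. Since $\delta=\ide-\sum_j u_j\circ v_j$, we obtain
\[ R=\bigoplus_{j=0}^m\LLL^j\ \oplus\ R'\ ,\]
where $R'$ is the image of the idempotent $\delta$.

Let $\wt\TT\to\TT$ be a projective resolution of singularities, with structure map $\rho\colon\wt\TT\to B$. The class $\delta$ is symmetric. So by Step 2 it is the push-forward of a cycle of dimension $\dim\wt\TT+l$ on $\XX\times_B\wt\TT$. By (M4), this means that $\delta$ factors as
\[ R\ \to\ \rho_*\QQ\otimes\LLL^l\ \to\ R\ ,\]
the second arrow being the Gysin map. Hence $R'$ is a direct summand of $\rho_*\QQ\otimes\LLL^l$.

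\smallskip
\noindent\emph{Step 4: conclusion.}
The restriction from $B\times\PP^M$ to $\XX$ is a morphism $\bigoplus_{j=0}^M\LLL^j\to R$ whose first $m+1$ components are $u_0,\ldots,u_m$. Its cone is thus the cone of a morphism $\LLL^M\to R'$.

A form $F$ over $S$ is the same as a morphism $\varphi\colon S\to B$. Let $a$ be the structure morphism of $S$, and let $U\subset S\times\PP^M$ be the locus where $F\ne0$. Applying $a_!\varphi^*$ and proper base change, we see that $h_c(U)[1]$ is the cone of a morphism
\[ h_c(S)\otimes\LLL^M\ \to\ a_!\varphi^*R'\ .\]
The source lies in $\DD_l$ because $M>l$. The target lies in $\DD_l$ because it is a direct summand of $h_c(S\times_B\wt\TT)\otimes\LLL^l$. So $U$ is $l$-divisible. By Lemma \ref{formal}(iii), so is $\{F\ne0\}\subset S\times\AF^{M+1}$.
\end{proof}

\section{Proofs of main results}\label{sec:proofs}

All three theorems rest on the following reduction to a single equation.

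\begin{proposition}\label{reduce}
Let $f_1,\ldots,f_r$ be forms in $n$ variables of degrees $1\le d_i\le d$, and let $c\ge1$. For $I\subset\{1,\ldots,r\}$, put
\[ k_I:=\sum_{i\in I}(d-d_i)\ ,\qquad V_I:=\{x\in\AF^n\ \vert\ f_i(x)\ne0\text{ for some }i\in I\}\ .\]
Assume that $\HH_d(n+k_I,\,c+\vert I\vert-1)$ holds for every non-empty $I$. Then every $V_I$ is $c$-divisible.
\end{proposition}

\begin{proof}
We use induction on $\vert I\vert$, starting from $V_\emptyset=\emptyset$. Let $I$ be non-empty. Introduce $k_I$ new variables $y_{ij}$, for $i\in I$ and $1\le j\le d-d_i$, and put
\[ g_i(x,y):=f_i(x)\prod_{j=1}^{d-d_i}y_{ij}\qquad(i\in I)\ .\]
These forms all have degree $d$. Let $V'\subset\AF^{n+k_I}$ be the open set where they do not all vanish.

We first show that $V'$ is $c$-divisible. Consider the form $F=\sum_{i\in I}\lambda_ig_i$ over the affine space $S=\AF^{\vert I\vert}$ with coordinates $\lambda_i$. By hypothesis, $\{F\ne0\}$ is $(c+\vert I\vert-1)$-divisible. Rescaling $\lambda$ gives
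\[ \{F\ne0\}\ \cong\ \GG\times\{F=1\}\ .\]
Moreover, $\{F=1\}\to V'$ is a torsor under the kernel of the surjection $(g_i)\colon\mathcal O_{V'}^{\oplus\vert I\vert}\to\mathcal O_{V'}$, which is a vector bundle of rank $\vert I\vert-1$. So $V'$ is $c$-divisible by Lemma \ref{formal}(ii) and (iii).

We now remove the new variables. Stratify $V'$ according to which of the $y_{ij}$ vanish. Each stratum has the form $\GG^e\times V_J$, where $J\subset I$ is the set of indices $i$ such that no $y_{ij}$ vanishes. The open stratum is $\GG^{k_I}\times V_I$, and all the others have $J\ne I$. By induction and Lemma \ref{formal}(iii), these other strata are $c$-divisible. By Lemma \ref{formal}(i), so is their union, and hence so is the open stratum. By Lemma \ref{formal}(iii) again, $V_I$ is $c$-divisible.
\end{proof}

In the proofs below, $f_1,\ldots,f_r$ are equations of $X\subset\PP^N$, and $n=N+1$. The variety $V_{\{1,\ldots,r\}}$ is then a $\GG$-torsor over $\PP^N\setminus X$. So whenever the hypothesis of Proposition \ref{reduce} is satisfied, $\PP^N\setminus X$ is $c$-divisible. If also $c\le N$, Proposition \ref{chow} applies.

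\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\kappa\ge1$, and we take $c=\kappa\le N$. Let $I$ be non-empty and put $M=N+k_I$. Since $d_r=d$, we have
\[ M-d(\vert I\vert-1)\ =\ N+d-\sum_{i\in I}d_i\ \ge\ N-\sum_{i<r}d_i\ \ge\ d\kappa\ .\]
Therefore
\begin{equation}\label{floor} \lfloor M/d\rfloor\ \ge\ \kappa+\vert I\vert-1\ .\end{equation}
By the assumption and Proposition \ref{spread}, $\HH_d(M+1,\lfloor M/d\rfloor)$ holds. So the hypothesis of Proposition \ref{reduce} is satisfied, and Proposition \ref{chow} concludes the proof.
\end{proof}

\begin{remark}\label{allquadrics}
Using Remark \ref{quadrics} in place of Proposition \ref{spread}, the same argument proves Conjecture \ref{conj} unconditionally for $d_r=2$. This recovers the theorem of \cite{Ot2}, with no smoothness assumption.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $I$ be non-empty. Since $d-d_i\le d-1$ for all $i$, the hypothesis and Lemma \ref{numerics} give
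\[ N+1+k_I\ \ge\ \nu_d(c+r-1)-(r-\vert I\vert)(d-1)\ \ge\ \nu_d(c+\vert I\vert-1)\ .\]
Taking $I=\{r\}$, we see in particular that $c\le N$. By Proposition \ref{affine}, the hypothesis of Proposition \ref{reduce} is satisfied, and we conclude by Proposition \ref{chow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
We may assume $\kappa\ge1$. Put $l=\kappa+r-1$, so that $1\le l\le5$. One computes
\[ \nu_3(l)=\frac{(l+1)(l+11)}{6}\ ,\qquad 3l+1-\nu_3(l)=\frac{(l-1)(5-l)}{6}\ \ge\ 0\ .\]
By \eqref{floor} with $I=\{1,\ldots,r\}$, we get
\[ N+1+\sum_{i=1}^r(3-d_i)\ \ge\ 3l+1\ \ge\ \nu_3(l)\ .\]
So Theorem \ref{main2} applies with $c=\kappa$.

If all the equations are cubic, then $\kappa+r=\lfloor N/3\rfloor+1$, which is at most $6$ for $N\le17$.

Finally, suppose all $d_i\in\{2,3\}$ and $N\le13$. The case $d_r=2$ is Remark \ref{allquadrics}, and the case $\kappa\le1$ is Roitman's theorem (that is, \eqref{elv} with $c=1$). In the remaining case $d_r=3$ and $\kappa\ge2$, so that
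\[ 13\ \ge\ N\ \ge\ 3\kappa+2(r-1)\ \ge\ 2(\kappa+r)\ .\]
Hence $\kappa+r\le6$.
\end{proof}

\section{Some consequences}\label{sec:cons}

\subsection{Coniveau}

Corollary \ref{cor1} is the case $c=\kappa$ of the following statement, in which $X$ need not be a complete intersection.

\begin{proposition}\label{coniveau}
Let $X$ and $c$ be as in Theorem \ref{main2}, with $X$ smooth and equidimensional.
\begin{enumerate}
\item[(i)] There is a closed subset $T\subset X$ of codimension $\ge c$ such that $H^*(X)$ is spanned by $1,h,\ldots,h^{c-1}$ and by classes supported on $T$.
\item[(ii)] Every homologically trivial class in $A_c(X)$ is algebraically trivial.
\end{enumerate}
\end{proposition}

\begin{proof}
The proof of Theorem \ref{main2} shows that Proposition \ref{chow} applies. So $h(X)=\bigoplus_{i<c}\LLL^i\oplus M$, and the projector onto $M$ factors as
\[ h(X)\ \xrightarrow{\ \Phi\ }\ h(Z)\otimes\LLL^c\ \xrightarrow{\ \Psi\ }\ h(X)\]
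with $Z$ smooth and projective.

The morphism $\Psi$ is represented by a cycle of dimension $\dim X-c$ on $Z\times X$. Let $T$ be the image in $X$ of its support. The cohomology of $M$ lies in the image of $\Psi$, and so it is supported on $T$. This proves (i).

For (ii), note that $\Hom(\LLL^i,\LLL^c)=0$ for $i<c$. So the identity of $A_c(X)$ factors through $A_0(Z)$, by maps induced by correspondences. Such maps preserve both equivalence relations, and the two relations agree on $A_0(Z)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
We may assume $\kappa\ge1$. By the proof of Theorem \ref{main3}, Proposition \ref{coniveau} applies with $c=\kappa$. Since
\[ \dim X=N-r\ \ge\ 3\kappa-1\ >\ 2(\kappa-1)\ ,\]
the classes $1,h,\ldots,h^{\kappa-1}$ lie below the middle degree. So the whole middle cohomology is supported on $T$.
\end{proof}

\subsection{The generalized Hodge and Bloch conjectures}

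\begin{proof}[Proof of Corollary \ref{cor2}]
We use the main theorem of Voisin's paper \cite{V13}. It says that, under the Lefschetz standard conjecture, if the primitive cohomology of a very general hypersurface in $\PP^M$ is supported in codimension $l$, then its cycle class map is injective on $A_i$ for $i<l$.

The primitive cohomology of a hypersurface of degree $d$ has Hodge coniveau at least $\lfloor M/d\rfloor$. So the two conjectures together imply the assumption of Theorem \ref{main} for every $d\ge3$. The case $d_r=2$ is Remark \ref{allquadrics}, and the case $d_r=1$ is clear.
\end{proof}

\begin{remark}
For cubics, the first case of the assumption of Theorem \ref{main} that is not covered by Proposition \ref{affine} is the equality $A_5(X)\cong\QQ$ for a very general cubic $X\subset\PP^{18}$. By Propositions \ref{spread} and \ref{reduce}, this one equality would extend Theorem \ref{main3} to all types with $d_r=3$ and $\kappa+r\le7$.
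\end{remark}

\end{document}
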